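\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\mc}{\mathcal}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof That Guesswork\\Determines the Tilted Family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the strings of a given length are tried in decreasing order of probability, the number of trials needed to reach a string is its guesswork. Beirami, Calderbank, Christiansen, Duffy, and M\'edard showed that two memoryless sources have identical guesswork at every length exactly when one is a positive tilt of the other. We prove this theorem by computing a single expectation. If two sources rank strings alike, the product of their log-likelihood ratios on any two strings is nonnegative. For a suitable random pair of strings, the mean of this product is a quadratic polynomial in the length, and its leading coefficient is negative unless one source is a positive tilt of the other. The proof uses no entropy, typical sets, rational approximation, or case analysis, and it does not need the most and least likely letters to be unique. We also give a short common proof of the large deviation principles that the same authors obtained for guesswork and reverse guesswork.
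\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Motivation}

Guesswork measures the cost of finding a random string by trial and error. Massey~\cite{massey} bounded its mean from below in terms of Shannon entropy. Ar{\i}kan~\cite{arikan} expressed the growth of its moments through R\'enyi entropies, and Christiansen and Duffy~\cite{CD} proved a large deviation principle (LDP) for its logarithm.

Beirami {\em et al.}~\cite{allerton,BCCDM} determined how much the guessing order reveals about a memoryless source: it fixes the letter probabilities up to raising them to a common positive power and renormalizing~\cite[Theorem~1]{BCCDM}. This is the theorem that we reprove. The proof in~\cite{BCCDM} first matches the entropies of the two sources by a continuity argument. It then splits a relative entropy over typical and atypical strings, and extracts two strings that the sources rank differently. That paper also expresses the LDP rate functions of guesswork and reverse guesswork through tilted sources. Salamatian {\em et al.}~\cite{mismatch} extended the forward LDP to a mismatched guesser, and Girish, Motter, and Telatar~\cite{GMT} recently rederived the forward tail exponents by the method of types.

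The ordering theorem has an older counterpart in statistical mechanics. Pusz and Woronowicz~\cite{PW} and Lenard~\cite{lenard} showed that completely passive states are Gibbs states or ground states. If the negative log-probabilities of one source are read as energies, then a source with the same guessing order is completely passive, and the Gibbs states are the tilts. The simplest earlier arguments that we know come from this setting. Skrzypczyk, Silva, and Brunner~\cite{SSB} attach a temperature to each pair of levels with unequal energies, work out how these temperatures compose, and produce an inversion by choosing a fraction between two real ratios. Salvia and Giovannetti~\cite[Proposition~1]{SG} bracket the relative position of three distinct levels between consecutive multiples of $1/n$; they also give a geometric proof in an appendix. Koukoulekidis {\em et al.}~\cite{KAHJ} show that the normalized energies and log-probabilities of long strings fill out a convex polygon, and then that a totally ordered convex set lies on a line.

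\subsection{Problem setup, definitions, and notation}

Let $\mc{X}$ be an ordered alphabet of $m\geq2$ letters. We identify a memoryless string-source with its letter distribution $\mu$, and write $\mu^n(x^n)=\prod_{i=1}^n\mu(x_i)$. Logarithms are natural. For real functions on $\mc{X}$, put $\langle f,g\rangle=\sum_a f(a)g(a)$ and $\|f\|^2=\langle f,f\rangle$.

\begin{definition}[classes of string-sources]
$\mc{P}_{\mc{X}}$ is the set of non-uniform sources that give every letter positive probability. Its subset $\mc{M}_{\mc{X}}$, the class studied in~\cite{BCCDM}, consists of those with exactly one most likely letter and exactly one least likely letter.
\end{definition}

\begin{definition}[guesswork and reverse guesswork]
A list of all strings in $\mc{X}^n$ is \emph{optimal} for $\mu$ if $\mu^n$ is nonincreasing along it. The guesswork $G^n_\mu(x^n)$ is the position of $x^n$ in the optimal list whose ties are resolved lexicographically. The reverse guesswork $R^n_\mu(x^n):=m^n+1-G^n_\mu(x^n)$ is its position when that list is read backwards.\footnote{The definition in~\cite{BCCDM} omits the $+1$. We include it so that $\log R^n_\mu$ is finite on every string.}
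\end{definition}

\subsection{The tilt}

\begin{definition}[tilt, tilted and reverse families~\cite{BCCDM}]
For $\mu\in\mc{P}_{\mc{X}}$ and $\alpha\in\mathbb{R}$, the tilt of order $\alpha$ is the source
\begin{equation}
T(\mu,\alpha)(a):=\frac{\mu(a)^\alpha}{\sum_{b\in\mc{X}}\mu(b)^\alpha}.
\label{eq:tilt}
\end{equation}
The tilted family is $\mc{T}^+_\mu:=\{T(\mu,\alpha):\alpha>0\}$, and the reverse family is $\mc{T}^-_\mu:=\{T(\mu,\alpha):\alpha<0\}$.
\end{definition}

\subsection{Organization and contribution}

Section~\ref{sec:properties} records two immediate consequences of~\eqref{eq:tilt}.

In Section~\ref{sec:order}, we prove~\cite[Theorem~1]{BCCDM} in full, on the larger class $\mc{P}_{\mc{X}}$ and without appeal to any outside result. The arguments outlined above all need strings whose letter frequencies or likelihoods come close to prescribed real values. They obtain them from typicality or from rational approximation. We remove this step. Random letters have the prescribed frequencies exactly in the mean, and the mean is all that we use. The whole alphabet is treated at once, so no letters have to be selected and equally likely letters need no separate argument.

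In Section~\ref{sec:LDP}, which does not depend on Section~\ref{sec:order}, we prove the LDPs of~\cite[Theorems~3 and~5]{BCCDM} together. We keep the idea from~\cite{BCCDM} of counting the strings typical for a tilt. One string per tilt and the monotonicity of a sorted list then replace the four families of sets used there. No optimization over types, as in~\cite{GMT}, is needed.

Section~\ref{sec:conclusion} concludes.

\section{Properties of the Tilted String-Sources}
\label{sec:properties}

\begin{lemma}
\label{lem:monotone}
A positive tilt preserves all comparisons between the probabilities of strings of equal length, and a negative tilt reverses them. In particular, nonzero tilts preserve $\mc{P}_{\mc{X}}$ and $\mc{M}_{\mc{X}}$. Moreover, $T(T(\mu,\alpha),\beta)=T(\mu,\alpha\beta)$.
\end{lemma}
\begin{IEEEproof}
The probability of $x^n$ under $T(\mu,\alpha)$ is proportional to $\mu^n(x^n)^\alpha$.
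\end{IEEEproof}

The next lemma gives polar coordinates in which the tilted families are rays.

\begin{lemma}
\label{lem:polar}
Every $\mu\in\mc{P}_{\mc{X}}$ has a unique representation
\begin{equation}
\mu(a)\propto e^{r_\mu f_\mu(a)},\qquad r_\mu>0,\qquad \sum_a f_\mu(a)=0,\qquad \|f_\mu\|=1.
\label{eq:polar}
\end{equation}
For $\rho\in\mc{P}_{\mc{X}}$ and $\alpha>0$, we have $\rho=T(\mu,\alpha)$ if and only if $f_\rho=f_\mu$ and $\alpha=r_\rho/r_\mu$.
\end{lemma}
\begin{IEEEproof}
Subtract from $\log\mu$ its arithmetic mean. The resulting vector is nonzero because $\mu$ is not uniform, and~\eqref{eq:polar} says that $r_\mu$ and $f_\mu$ are its length and direction. This vector determines the source, and the tilt multiplies it by $\alpha$.
\end{IEEEproof}

\section{Equivalent Order Class}
\label{sec:order}

We now identify the sources that share a guessing order.

\begin{definition}[equivalent order class~\cite{BCCDM}]
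For $\mu\in\mc{M}_{\mc{X}}$, let $\mc{C}_\mu:=\{\rho\in\mc{M}_{\mc{X}}:G^n_\rho=G^n_\mu\text{ for all }n\}$.
\end{definition}

\begin{theorem}
\label{thm:order}
For $\mu,\rho\in\mc{P}_{\mc{X}}$, the following are equivalent:

{\it (a)} $G^n_\mu=G^n_\rho$ for every $n$;

{\it (b)} for every $n$, some list of $\mc{X}^n$ is optimal for both $\mu$ and $\rho$;

{\it (c)} $\rho=T(\mu,\alpha)$ for some $\alpha>0$.

\noindent The order $\alpha$ in (c) is unique. Further, the list given by $R^n_\mu$ is optimal for $\rho$ for every $n$ if and only if $\rho\in\mc{T}^-_\mu$. For $\mu\in\mc{M}_{\mc{X}}$, we have $\mc{C}_\mu=\mc{T}^+_\mu$ and $\mc{C}_{T(\mu,-1)}=\mc{T}^-_\mu$.
\end{theorem}

In the coordinates~\eqref{eq:polar}, the theorem says that guesswork determines $f_\mu$ and carries no information about $r_\mu$. All the work is in the following lemma.

\begin{lemma}
\label{lem:key}
If (b) holds, then $f_\mu=f_\rho$.
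\end{lemma}
\begin{IEEEproof}
Write $f=f_\mu$ and $g=f_\rho$. These are unit vectors with sum zero, so $(1+f)/m$ and $(1+g)/m$ are probability distributions. Draw $X_1,\ldots,X_n$ from the first and $Y_1,\ldots,Y_n$ from the second, all independently, and put
\begin{equation*}
U_i:=f(X_i)-f(Y_i),\qquad V_i:=g(X_i)-g(Y_i).
\end{equation*}
Their means are $E\{U_i\}=\delta$ and $E\{V_i\}=-\delta$, where
\begin{equation*}
\delta:=\frac{1-\langle f,g\rangle}{m}=\frac{\|f-g\|^2}{2m}.
\end{equation*}
Whichever of $X^n$ and $Y^n$ comes first in the common list is at least as likely as the other under both $\mu$ and $\rho$. By~\eqref{eq:polar}, the sums $\sum_iU_i$ and $\sum_jV_j$ therefore never have opposite signs. Since $U_i$ and $V_j$ are independent for $i\neq j$,
\begin{equation}
0\leq E\Big\{\sum_{i=1}^nU_i\sum_{j=1}^nV_j\Big\}=n\,E\{U_1V_1\}-n(n-1)\,\delta^2.
\label{eq:key}
\end{equation}
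This holds for every $n$, so $\delta=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:monotone}, (c) implies (a), and (a) implies (b) by definition. By Lemmas~\ref{lem:key} and~\ref{lem:polar}, (b) implies (c), with $\alpha=r_\rho/r_\mu$ as the only possible order.

The list given by $R^n_\mu$ is optimal for every negative tilt of $\mu$, and in particular for $T(\mu,-1)$. If it is also optimal for $\rho$ for every $n$, then (b) holds for $T(\mu,-1)$ and $\rho$, so $\rho\in\mc{T}^+_{T(\mu,-1)}=\mc{T}^-_\mu$. Finally, nonzero tilts preserve $\mc{M}_{\mc{X}}$, so the last two identities are the equivalence of (a) and (c) for $\mu$ and for $T(\mu,-1)$.
\end{IEEEproof}

Averaging a nonnegative product of differences over two independent samples is the classical proof of Chebyshev's sum inequality~\cite[Section~2.17]{HLP}. Wang and Zitikis~\cite{WZ} study such averages when the samples have different laws, and the proof in~\cite{BCCDM} already compares strings typical for two different sources. Our contribution is to apply the average to $n$-strings with the laws $(1+f)/m$ and $(1+g)/m$, which make the two means opposite.

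\section{Large Deviations}
\label{sec:LDP}

We turn to the rate functions. Fix $\mu\in\mc{M}_{\mc{X}}$, let $X^n\sim\mu^n$, and put $L:=\log m$. Write $H$ for Shannon entropy and $D$ for relative entropy.

With $\psi(\alpha):=\log\sum_a\mu(a)^\alpha$, we have $H(T(\mu,\alpha))=\psi(\alpha)-\alpha\psi'(\alpha)$. Its derivative is $-\alpha\psi''(\alpha)$, and $\psi''(\alpha)>0$ because it is the variance of $\log\mu$ under $T(\mu,\alpha)$. The tilt is uniform at $\alpha=0$. It tends to the point mass on the most likely letter as $\alpha\to\infty$, and on the least likely letter as $\alpha\to-\infty$. Hence, for $0<t<L$, each family $\mc{T}^\pm_\mu$ has exactly one member $\nu^\pm_t$ of entropy $t$, and the maps $t\mapsto\nu^\pm_t$ extend to continuous maps on $[0,L]$.

\begin{theorem}
\label{thm:LDP}
The sequences $\frac1n\log G^n_\mu(X^n)$ and $\frac1n\log R^n_\mu(X^n)$ satisfy LDPs on $[0,L]$ with the respective rate functions
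\begin{equation*}
J^+(t)=D(\nu^+_t\|\mu),\qquad
J^-(t)=\begin{cases}D(\nu^-_t\|\mu),&t<L,\\ 0,&t=L.\end{cases}
\end{equation*}
\end{theorem}

These are Theorems~5 and~3 of~\cite{BCCDM}, with the endpoint values of $J^-$ supplied. As in~\cite{BCCDM}, we use the standard local criterion~\cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ}: random variables $Z_n$ in a compact interval satisfy the LDP with rate function $J$ if, for every $t$ in the interval, both the lower and the upper limit in $n$ of
\begin{equation}
\frac1n\log\mathbb{P}\{|Z_n-t|<\epsilon\}
\label{eq:local}
\end{equation}
tend to $-J(t)$ as $\epsilon\downarrow0$.

Fix either the forward or the reverse list, and drop the corresponding sign from $\nu_t$ and $J$. Let $\pi_n(k)$ be the $\mu^n$-probability of the $k$th string, which is monotone in $k$. Define the continuous function
\begin{equation*}
c(t):=-\sum_a\nu_t(a)\log\mu(a)=t+D(\nu_t\|\mu).
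\end{equation*}

\begin{lemma}
\label{lem:pmf}
If positions $j_n$ satisfy $\frac1n\log j_n\to t\in[0,L)$, then $\frac1n\log\pi_n(j_n)\to-c(t)$.
\end{lemma}
\begin{IEEEproof}
We first find, for each $s\in[0,L)$, one sequence $k_n(s)$ with $\frac1n\log k_n(s)\to s$ and $\frac1n\log\pi_n(k_n(s))\to-c(s)$. For $s=0$, take $k_n(0)=1$. For $s>0$, the weak law of large numbers gives $\epsilon_n\to0$ such that the set
\begin{equation*}
A_n:=\Big\{x^n:\ \big|\tfrac1n\log\nu_s^n(x^n)+s\big|\leq\epsilon_n,\quad \big|\tfrac1n\log\mu^n(x^n)+c(s)\big|\leq\epsilon_n\Big\}
\end{equation*}
has $\nu_s^n$-probability at least $1/2$. Let $k_n(s)$ be the position of its last member. The list is optimal for $\nu_s$ by Lemma~\ref{lem:monotone}, so each of its first $k_n(s)$ strings has $\nu_s^n$-probability at least $e^{-n(s+\epsilon_n)}$. Thus
\begin{equation*}
\tfrac12e^{n(s-\epsilon_n)}\leq|A_n|\leq k_n(s)\leq e^{n(s+\epsilon_n)},
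\end{equation*}
and $k_n(s)$ has both required limits.

Now choose $0\leq s<t<s'<L$, taking $s=0$ instead if $t=0$. For large $n$, we have $k_n(s)\leq j_n\leq k_n(s')$. By monotonicity, every limit point of $\frac1n\log\pi_n(j_n)$ lies between $-c(s)$ and $-c(s')$. Let $s,s'\to t$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:LDP}]
Let $Z_n$ be $\frac1n$ times the logarithm of the position of $X^n$. For $t<L$ and $\epsilon<L-t$, the event in~\eqref{eq:local} consists of $e^{n(t+\epsilon)+o(n)}$ consecutive positions. Apply Lemma~\ref{lem:pmf} to the first and last of them. By monotonicity, every limit point of~\eqref{eq:local} lies between
\begin{equation*}
t+\epsilon-c(\max\{t-\epsilon,0\})\qquad\text{and}\qquad t+\epsilon-c(t+\epsilon).
\end{equation*}
Both tend to $t-c(t)=-J(t)$ as $\epsilon\downarrow0$.

It remains to treat $t=L$; let $0<\epsilon<L$. For the forward list, $\mathbb{P}\{Z_n>L-\epsilon\}\leq m^n\pi_n(\lfloor e^{n(L-\epsilon)}\rfloor)$, so the upper limit of~\eqref{eq:local} is at most $L-c(L-\epsilon)$. The lower limit is at least $-J(L-\epsilon/2)$ by the previous paragraph, since $(L-\epsilon,L]$ is a neighborhood of $L-\epsilon/2$. Both bounds tend to $-J^+(L)$. For the reverse list, the $k$ least likely strings have total probability at most $k/m^n$. Hence $\mathbb{P}\{Z_n>L-\epsilon\}\geq1-e^{-n\epsilon}$, and~\eqref{eq:local} tends to $0=-J^-(L)$.
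\end{IEEEproof}

\section{Concluding Remarks and Future Work}
\label{sec:conclusion}

Once the log-probabilities are centered and normalized, the characterization of the equivalent order class reduces to inequality~\eqref{eq:key}. That inequality also applies at a single length. Since $|U_1|,|V_1|\leq2$, a common optimal list at one length $n\geq2$ already forces $\|f_\mu-f_\rho\|^2\leq4m/\sqrt{n-1}$. We have not tried to optimize this bound.

The proof relies on the log-probability of a string being a sum over its letters. For a Markov source it is a sum over transitions plus a boundary term. It would be interesting to see how much a similar average reveals about the order classes of such sources.

\end{document}
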